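\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lm}[theorem]{Lemma}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\dk}{d_{\mathrm{K}}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\R}{\mathbb{R}}

\title{The exact order of convergence to equilibrium for the solution of the Kac equation with an arbitrary initial law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dolera and Regazzini [\textit{Ann. Appl. Probab.} \textbf{20} (2010) 430--461] proved that the solution of Kac's equation stays at total variation distance at least $Ce^{-t/4}$ from equilibrium when the symmetrized initial datum has a finite, nonzero fourth cumulant. The known sharp upper bounds require polynomial decay of the initial characteristic function. We determine the order of this distance, at all times, for every initial probability measure of finite energy. No smoothness and no further moment is assumed. We also show that the solution is asymptotically equivalent to that of the linearized equation, and give a necessary and sufficient condition for each exponential rate. In particular, the rate $e^{-t/4}$ holds if and only if the fourth moment is finite, and the constant is then at most a universal multiple of the kurtosis. The rate $e^{-t}$ forces the symmetrized datum to be Gaussian, which answers a question of those authors. The method also removes the decay hypothesis from the sharp estimate for Maxwellian molecules with Grad's cutoff.
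\end{abstract}

\section{Introduction}

In the model of Kac (1956), the law $\mu_t$ of the velocity of a molecule on the line evolves according to
\begin{equation}\label{kac}
\partial_t\mu_t=\mu_t\circ\mu_t-\mu_t\qquad(t>0).
\end{equation}
Here $\mu\circ\mu'$ is the law of $X\cos\theta+Y\sin\theta$, where $X\sim\mu$, $Y\sim\mu'$ and the uniform angle $\theta$ are independent. For every initial probability measure $\mu_0$ there is a unique solution, given by the series of Wild (1951). Let $\gamma_\sigma$ be the centered Gaussian law with variance $\sigma^2$. It is known that
\[
\dtv(\mu_t;\gamma_\sigma):=\sup_B|\mu_t(B)-\gamma_\sigma(B)|
\]
tends to zero if and only if $\int v^2\mu_0(dv)=\sigma^2$. The necessity is due to Gabetta and Regazzini (2008).

McKean (1966) conjectured that this distance decays like $e^{-t/4}$. Rates arbitrarily close to this one were obtained, for regular data, by Carlen, Gabetta and Toscani (1999) and by Carlen, Carvalho and Gabetta (2005). Dolera, Gabetta and Regazzini (2009), cited below as DGR, reached the bound $Ce^{-t/4}$ for densities with finite fourth moment such that
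\begin{equation}\label{tail}
\hat\mu_0(\xi)=o(|\xi|^{-p})\qquad(|\xi|\to\infty)\quad\text{for some }p>0.
\end{equation}
Their constant depends on $p$ and on $\sup_\xi|\xi|^p|\hat\mu_0(\xi)|$. They also showed that certain Pareto laws with infinite fourth moment relax more slowly.

The starting point of this paper is Dolera and Regazzini (2010), cited as DR. Write $\tilde\mu_0$ for the even part of $\mu_0$. The main result of DR, Theorem 2.1, is the lower bound $ce^{-t/4}$ when $\tilde\mu_0$ has a finite, nonzero fourth cumulant. Their Theorems 2.2 and 2.3 give faster upper bounds, under (\ref{tail}), when some cumulants vanish. Their Proposition 2.4 states that the rate $e^{-t}$ forces $\tilde\mu_0=\gamma_\sigma$ if all moments are finite, and they ask whether the finiteness of the moments follows from the rate.

Later, Dolera and Regazzini (2014) extended the upper bound of DGR to Maxwellian molecules, again under (\ref{tail}). For general measures, Carlen and Lu (2003) had estimated the strong convergence in that model through the energy tails, though not at the sharp exponential rate. Bounds for (\ref{kac}) in weak metrics are in Gabetta and Regazzini (2010). To our knowledge, the exact order of $\dtv(\mu_t;\gamma_\sigma)$ has been established, apart from the case $\tilde\mu_0=\gamma_\sigma$, only under (\ref{tail}) together with moment conditions. Here it is found for all data of finite energy.

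Several of the ideas we use are known. The representation of $\mu_t$ as the law of a random weighted sum is McKean's, and reading a lower bound off the characteristic function near the origin is the method of DR. We compare sums by the replacement argument of Lindeberg (1922). Two-sided bounds through truncated moments are classical in the central limit problem; see Hall (1982). Splitting the gain term into a smoothing part and a small part, and then applying Duhamel's formula, is in the spirit of Mouhot (2006), Lu and Mouhot (2015) and Gualdani, Mischler and Mouhot (2017). The step that removes (\ref{tail}) is a version of this splitting which holds for all probability measures with absolute constants (Lemma \ref{smooth}).

Section 2 states the results. Section 3 collects the preliminary facts, and Section 4 contains the proofs of the theorems. Three lemmas from Section 3 are proved in the Appendix.

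\section{Presentation of the new results}

Let $\mu_0$ have finite, nonzero second moment. By scaling we take $\sigma=1$, and we write $\gamma=\gamma_1$ and $\m_s=\int|v|^s\mu_0(dv)\in(0,\infty]$. The total variation norm is $\|\cdot\|$, so that $\dtv(\mu;\mu')=\frac12\|\mu-\mu'\|$. The Kolmogorov distance is $\dk$. Put
\[
\alpha_s:=\frac1{2\pi}\int_0^{2\pi}|\cos\theta|^s\,d\theta,\qquad\lambda_s:=1-2\alpha_s .
\]
The function $\lambda_s$ increases strictly from $\lambda_2=0$ to $\lambda_\infty=1$, and $\lambda_4=1/4$.

Call an integer $k\ge2$ \textit{admissible} if $\m_{2j}=(2j-1)!!$ for $1\le j<k$. The value $k=2$ is always admissible. Let $k_0$ be the supremum of the admissible integers. Thus $2k_0$ is the order of the first even moment of $\mu_0$ that is infinite or differs from the Gaussian one. Since $\gamma$ is determined by its moments, $k_0=\infty$ if and only if $\tilde\mu_0=\gamma$. In that case $\mu_t-\gamma=e^{-t}(\mu_0-\gamma)$; see (\ref{odd}) below.

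For admissible $k$, and independent uniform angles $\theta_1,\theta_2,\dots$, define
\begin{align*}
\omega_k(r)&:=\int_\R\min\{(rv)^{2k-2},(rv)^{2k}\}\,\mu_0(dv),\\
\Omega_k(t)&:=e^{-t}\sum_{n\ge0}\frac{(2t)^n}{n!}\,\E\,\omega_k(\cos\theta_1\cdots\cos\theta_n).
\end{align*}

\begin{theorem}\label{main}
Let $k$ be admissible.
\begin{enumerate}
\item[(i)] There are positive constants $c_k$ and $C_k$, depending only on $k$, such that
\[
c_k\Omega_k(t)-C_ke^{-\lambda_{2k}t}\le\dk(\mu_t;\gamma)\le\dtv(\mu_t;\gamma)\le C_k\Omega_k(t)\qquad(t\ge0).
\]
\item[(ii)] If $k=k_0$, there is $c=c(\mu_0)>0$ such that
\[
c\,\Omega_k(t)\le\dk(\mu_t;\gamma)\le\dtv(\mu_t;\gamma)\le C_k\Omega_k(t)\qquad(t\ge0).
\]
\end{enumerate}
\end{theorem}

Every datum with $\tilde\mu_0\ne\gamma$ is covered by (ii). We shall see that
\begin{equation}\label{range}
\tfrac34e^{-\lambda_{2k}t}\le\Omega_k(t)\le\m_se^{-\lambda_st}\qquad(2k-2\le s\le2k).
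\end{equation}
So (ii) contains Theorem 2.1 of DR, and (i) gives the explicit rates of their Theorems 2.2 and 2.3 without (\ref{tail}). For $k=2$ and general $\sigma$ we obtain McKean's bound for all initial laws, discrete ones included, with an absolute constant:
\[
\dtv(\mu_t;\gamma_\sigma)\le C_2\,\frac{\m_4}{\sigma^4}\,e^{-t/4}\qquad(t\ge0).
\]
The proof gives an explicit but very large value for $C_2$.

Orders that are not purely exponential also occur. For instance, if $\mu_0\{|v|>x\}\asymp x^{-4}$ as $x\to\infty$, then $\omega_2(r)\asymp r^4(1-\log r)$ on $(0,1]$. Differentiating (\ref{mellin}) below in $s$ shows that the distance has exact order $(1+t)e^{-t/4}$.

The next theorem identifies the leading term. Extend $\circ$ bilinearly to finite signed measures, and put
\[
h_t:=\mu_t-\gamma,\qquad L\zeta:=2\,\zeta\circ\gamma-\zeta,\qquad\ell_t:=e^{tL}h_0 .
\]
Thus $\ell_t$ solves the linearization of (\ref{kac}) at $\gamma$. Let $H_n$ be the monic Hermite polynomials orthogonal for $\gamma$.

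\begin{theorem}\label{lin}
For every admissible $k$, one has $\|h_t-\ell_t\|=o(\Omega_k(t))$ as $t\to\infty$. In particular, if $\tilde\mu_0\ne\gamma$, then
\[
\|h_t-\ell_t\|=o(\|h_t\|).
\]
If $k$ is admissible and $\m_{2k}<\infty$, and $\kappa_{2k}:=\m_{2k}-(2k-1)!!$, then
\begin{equation}\label{profile}
\lim_{t\to\infty}\Big\|e^{\lambda_{2k}t}(\mu_t-\gamma)-\frac{\kappa_{2k}}{(2k)!}H_{2k}\,\gamma\Big\|=0 .
\end{equation}
\end{theorem}

Here $\kappa_{2k}$ is the cumulant of order $2k$ of $\tilde\mu_0$. Under the sole assumption $\m_4<\infty$, the inequality of DR therefore becomes a limit:
\[
\lim_{t\to\infty}e^{t/4}\dtv(\mu_t;\gamma)=\frac{|\kappa_4|}{48}\int_\R|v^4-6v^2+3|\,\gamma(dv)\approx0.0583\,|\kappa_4| .
\]

Every number in $(0,1)$ equals $\lambda_s$ for exactly one $s>2$. The following statement thus characterizes all exponential rates slower than $e^{-t}$.

\begin{theorem}\label{rates}
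Let $s>2$ and $k=\lceil s/2\rceil$. Then $\dtv(\mu_t;\gamma)=O(e^{-\lambda_st})$ if and only if $k$ is admissible and
\begin{enumerate}
\item[(a)] when $s=2k$: \ $\m_s<\infty$;
\item[(b)] when $s<2k$: \ $\displaystyle\int_{\{e^y<|v|\le e^{y+\sqrt y}\}}|v|^s\mu_0(dv)=O(\sqrt y)$ as $y\to\infty$.
\end{enumerate}
The equivalence remains true with $o$ in place of $O$, provided that (a) is replaced by $\m_s=(s-1)!!$. Both statements also hold for $\dk$.
\end{theorem}

In particular, McKean's rate holds if and only if $\m_4<\infty$.

For sums of $n$ independent and identically distributed variables and $2<s<3$, the analogous criterion of Ibragimov (1966) amounts to $\mu_0\{|v|>x\}=O(x^{-s})$. Condition (b) is strictly weaker. For example, it holds when $\mu_0$ is, up to scale, proportional to $\sum_{n\ge1}ne^{-sn^2}\delta_{\exp(n^2)}$, although $x^s\mu_0\{|v|>x\}$ is then unbounded. The difference arises because the logarithms of McKean's weights fluctuate on the scale $\sqrt t$.

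We can now answer the question of DR.

\begin{cor}\label{barrier}
Let $\mu_0$ be any probability measure on $\R$, and let $\sigma>0$. If $\dtv(\mu_t;\gamma_\sigma)=O(e^{-\lambda t})$ for every $\lambda<1$, then $\tilde\mu_0=\gamma_\sigma$. Hence $\mu_0$ has moments of all orders, and $\dtv(\mu_t;\gamma_\sigma)=e^{-t}\dtv(\mu_0;\gamma_\sigma)$.
\end{cor}

The last result concerns Maxwellian molecules in $\R^3$. Let $b\ge0$ be a measurable function on $(0,1)$ with
\begin{equation}\label{kernel}
\int_0^1b(x)\,dx=1,\qquad b(x)=b\big(\sqrt{1-x^2}\big)\frac{x}{\sqrt{1-x^2}} .
\end{equation}
These are Grad's cutoff and the usual symmetry convention. Let $Q_x(\mu,\mu')$ be the law of $v+((w-v)\cdot n)n$, where $v\sim\mu$ and $w\sim\mu'$ are independent and, given these, $n$ is uniform on $\{n\in S^2:n\cdot(w-v)=x|w-v|\}$. With $Q:=\int_0^1Q_x\,b(x)\,dx$, the Boltzmann equation is $\partial_t\mu_t=Q(\mu_t,\mu_t)-\mu_t$. Its linearization has spectral gap $\lambda_b:=2\int_0^1x^2(1-x^2)b(x)\,dx$.

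\begin{theorem}\label{maxwell}
Assume (\ref{kernel}). Let $\mu_0$ be any probability measure on $\R^3$ with finite fourth moment, and let $\mathcal M$ be the Maxwellian with the same mean and energy. Then
\[
\dtv(\mu_t;\mathcal M)\le C(\mu_0,b)\,e^{-\lambda_bt}\qquad(t\ge0).
\]
\end{theorem}

This removes (\ref{tail}) from Theorem 1.1 of Dolera and Regazzini (2014) in the cutoff case, and the proof uses that theorem. Their result also covers some nonintegrable kernels, which we do not treat.

\section{Preliminaries}

Throughout, $k$ is admissible, and we abbreviate $\omega=\omega_k$ and $\Omega=\Omega_k$. The image of a measure $\zeta$ under $v\mapsto rv$ is written $\zeta^{[r]}$.

\subsection{McKean's representation and the linearized flow}

Let $A_R$ be the law of $R\cos\theta$. Then
\begin{equation}\label{arcsine}
\zeta\circ\zeta'=\iint A_{\sqrt{x^2+y^2}}\ \zeta(dx)\,\zeta'(dy).
\end{equation}
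So $\circ$ is commutative, satisfies $\|\zeta\circ\zeta'\|\le\|\zeta\|\,\|\zeta'\|$, and depends only on the even parts of its arguments. Also $\gamma\circ\gamma=\gamma$. Let $\tilde h_t$ and $\tilde\ell_t$ correspond to the datum $\tilde\mu_0$, and put $o_0:=\mu_0-\tilde\mu_0$. It follows that
\begin{equation}\label{odd}
h_t=\tilde h_t+e^{-t}o_0,\qquad\ell_t=\tilde\ell_t+e^{-t}o_0,\qquad\|o_0\|\le1 .
\end{equation}

We use McKean's representation in the form given in Section 3.1 of DR. For each $t$ there are a random integer $\nu$ and random weights $\pi_1,\dots,\pi_\nu$, whose law $\mathsf P_t$ does not depend on $\mu_0$, such that $\sum_j\pi_j^2=1$ and
\begin{equation}\label{mckean}
\mu_t=\E_t\big[\mu_0^{[\pi_1]}*\cdots*\mu_0^{[\pi_\nu]}\big].
\end{equation}
Moreover $\E_t\nu=e^t$, and $\E_t\sum_j|\pi_j|^s=e^{-\lambda_st}$ for $s>0$ [Gabetta and Regazzini (2006)].

Consider the finite measure on $(0,1]$ given by
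\[
M_t:=e^{-t}\sum_{n\ge0}\frac{(2t)^n}{n!}\,\mathrm{Law}(|\cos\theta_1\cdots\cos\theta_n|).
\]
Summing the series gives
\begin{equation}\label{mellin}
\int r^sM_t(dr)=e^{-\lambda_st}\qquad(s\ge0).
\end{equation}
A finite measure on $[0,1]$ is determined by its moments. Hence $M_t=\E_t\sum_j\delta_{|\pi_j|}$, and $M_{t+u}$ is the image of $M_t\otimes M_u$ under multiplication. In particular,
\[
\Omega(t)=\int\omega\,dM_t=\E_tW,\qquad W:=\sum_{j=1}^\nu\omega(\pi_j).
\]
By (\ref{mellin}), $M_t^{(s)}(dr):=e^{\lambda_st}r^sM_t(dr)$ is a probability measure. Its mean $e^{-(\lambda_{s+1}-\lambda_s)t}$ tends to zero, so $M_t^{(s)}$ concentrates at the origin as $t\to\infty$.

From the definition of $\omega$,
\begin{equation}\label{omega}
\omega(rr')\ge r^{2k}\omega(r')\quad(|r|\le1),\qquad r^{-2k}\omega(r)\uparrow\m_{2k}\quad(r\downarrow0).
\end{equation}
Since $\min\{v^{2k-2},v^{2k}\}\ge v^{2k-2}-\frac14$, we have $\Omega(0)=\omega(1)\ge\frac34$. The multiplicative property of $M_t$ and (\ref{omega}) give
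\begin{equation}\label{slow}
\Omega(u)\le e^{\lambda_{2k}(t-u)}\,\Omega(t)\qquad(0\le u\le t).
\end{equation}
The case $u=0$ is the first inequality in (\ref{range}). The second follows from $\omega(r)\le\m_s|r|^s$.

Finally, let $P_r\zeta:=\zeta^{[r]}*\gamma_{\sqrt{1-r^2}}$ for $0\le r\le1$. Then $P_rP_{r'}=P_{rr'}$, and $\zeta\circ\gamma=\E P_{|\cos\theta|}\zeta$ for even $\zeta$. Expanding $e^{tL}$ in a power series, we find for symmetric $\mu_0$ that
\begin{equation}\label{linrep}
\ell_t=\int P_rh_0\,M_t(dr)=\E_t\sum_{j=1}^\nu P_{|\pi_j|}h_0 .
\end{equation}

\subsection{From weak estimates to the variational metric}

The following lemma, proved in Appendix A.1, takes the place of (\ref{tail}).

\begin{lm}\label{smooth}
For every probability measure $\mu$ on $\R$, every finite signed measure $\zeta$ and every $\tau\in(0,1]$,
\[
\|\zeta\circ\mu\|\le\|\zeta*\gamma_\tau\|+\big(10\,\tau^{1/3}+4\,\|(\mu-\gamma)*\gamma_\tau\|\big)\|\zeta\| .
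\]
\end{lm}

\begin{prop}\label{transfer}
Let $\epsilon\in(0,1)$, $\tau:=(\epsilon/20)^3$ and $\mathcal R_t:=h_t-\ell_t$. For all $t\ge0$,
\begin{align}
\|h_t\|&\le e^{-(1-\epsilon)t}\|h_0\|+10\int_0^te^{-(1-\epsilon)(t-u)}\|h_u*\gamma_\tau\|\,du,\label{tr1}\\
\|\mathcal R_t\|&\le\int_0^te^{-(1-\epsilon)(t-u)}\big(2\|\mathcal R_u*\gamma_\tau\|+\|h_u\|^2\big)\,du.\label{tr2}
\end{align}
\end{prop}

\begin{proof}
Duhamel's formula gives
\begin{align*}
e^th_t&=h_0+\int_0^te^u\,(h_u\circ\mu_u+h_u\circ\gamma)\,du,\\
e^t\mathcal R_t&=\int_0^te^u\,(2\,\mathcal R_u\circ\gamma+h_u\circ h_u)\,du .
\end{align*}
By Lemma \ref{smooth} and $\|h_u\|\le2$,
\begin{align*}
\|h_u\circ\mu_u+h_u\circ\gamma\|&\le\epsilon\|h_u\|+10\|h_u*\gamma_\tau\|,\\
\|2\,\mathcal R_u\circ\gamma\|&\le\epsilon\|\mathcal R_u\|+2\|\mathcal R_u*\gamma_\tau\|.
\end{align*}
Apply Gronwall's lemma to the continuous functions $e^t\|h_t\|$ and $e^t\|\mathcal R_t\|$.
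\end{proof}

\subsection{The contribution of a single summand}

The next two lemmas are proved in Appendices A.2 and A.3.

\begin{lm}\label{one}
Let $\mu_0$ be symmetric, and put $B_k:=2+\frac83(2k-1)!!$. Then
\[
\|h_0^{[r]}*\gamma_\tau\|\le B_k\,\tau^{-2k}\omega(r)\qquad(|r|\le1,\ 0<\tau\le1).
\]
If $\m_{2k}<\infty$, then $r^{-2k}P_rh_0$ is bounded in norm for $r\in(0,1]$, and it converges in norm to $\frac{\kappa_{2k}}{(2k)!}H_{2k}\gamma$ as $r\downarrow0$.
\end{lm}

\begin{lm}\label{llt}
Let $2k-2<s<2k$, and put
\[
p_t(y):=e^{\lambda_st-sy}\int\min\{(re^y)^{2k-2},(re^y)^{2k}\}\,M_t(dr).
\]
There are $a,C>0$, depending only on $s$, such that
\[
\sqrt t\,p_t(at+z\sqrt t)\le\frac C{1+z^2}\qquad(t\ge1,\ z\in\R).
\]
As $t\to\infty$, the left-hand side converges, uniformly in $z$, to a positive multiple of a centered Gaussian density.
\end{lm}

\section{Proofs of the main results}

We repeatedly use the telescoping identity
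\begin{equation}\label{tele}
\prod_{j=1}^na_j-\prod_{j=1}^nb_j=\sum_{j=1}^n(a_j-b_j)\prod_{l<j}a_l\prod_{l>j}b_l,
\end{equation}
both for numbers and for measures under convolution.

\subsection{Proof of Theorem \ref{main}}

\textit{Upper bound.} Suppose first that $\mu_0$ is symmetric. Apply (\ref{tele}) to $a_j=\mu_0^{[\pi_j]}$ and $b_j=\gamma^{[\pi_j]}$. The convolution of all the $b_j$ is $\gamma$, and convolution with a probability measure does not increase the norm. So (\ref{mckean}) and Lemma \ref{one} give
\[
\|h_t*\gamma_\tau\|\le\E_t\sum_j\|h_0^{[\pi_j]}*\gamma_\tau\|\le B_k\tau^{-2k}\,\Omega(t).
\]
From now on fix $\epsilon:=\alpha_{2k}$ and $\tau:=(\epsilon/20)^3$, so that $1-\epsilon=\lambda_{2k}+\epsilon$. By (\ref{tr1}), (\ref{slow}) and (\ref{range}),
\begin{align*}
\|h_t\|&\le2e^{-\lambda_{2k}t}+10B_k\tau^{-2k}\,\Omega(t)\int_0^te^{-\epsilon(t-u)}du\\
&\le\Big(\frac83+\frac{10B_k}{\epsilon\,\tau^{2k}}\Big)\Omega(t).
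\end{align*}
For general $\mu_0$, (\ref{odd}) adds at most $e^{-t}\le\frac43\Omega(t)$.

\medskip
\textit{Lower bounds.} Define
\[
E_k(x):=(-1)^k\Big(\cos x-\sum_{j<k}\frac{(-1)^jx^{2j}}{(2j)!}\Big).
\]
We have $E_1=1-\cos x$, $E_{k+1}''=E_k$ and $E_k(0)=E_k'(0)=0$. So $E_k(x)>0$ for $x\ne0$ and $k\ge2$. Moreover $E_k(x)\sim x^{2k}/(2k)!$ at zero and $E_k(x)\sim x^{2k-2}/(2k-2)!$ at infinity. Hence $E_k(x)$ lies between two positive multiples of $\min\{x^{2k-2},x^{2k}\}$.

Let $\varphi(r):=\int\cos(rv)\mu_0(dv)$, the characteristic function of $\tilde\mu_0$. Since $k$ is admissible,
\begin{equation}\label{D}
D(r):=(-1)^k\big(\varphi(r)-e^{-r^2/2}\big)=\int E_k(rv)\,h_0(dv)\ge K_1\omega(r)-K_2r^{2k},
\end{equation}
where $K_1,K_2>0$ depend only on $k$. For $0<\xi\le1$, (\ref{odd}), (\ref{mckean}) and (\ref{tele}) give
\begin{equation}\label{Delta}
\Delta_t(\xi):=(-1)^k\int\cos(\xi v)\,h_t(dv)=\E_t\sum_jD(\pi_j\xi)\,\Pi_j,
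\end{equation}
where
\[
\Pi_j:=\prod_{l<j}\varphi(\pi_l\xi)\prod_{l>j}e^{-\pi_l^2\xi^2/2}.
\]
The factor of index $l$ lies in $[1-\pi_l^2\xi^2/2,\,1]$. Since $\sum_l\pi_l^2=1$, it follows that $\frac12\le\Pi_j\le1$.

To pass to $\dk$, fix a smooth probability density $\beta$ supported in $(\frac12,1)$. The function $\phi(v):=\int\cos(\xi v)\beta(\xi)\,d\xi$ belongs to the Schwartz class. Integrating by parts, we get for every $\eta\in(0,1]$
\begin{equation}\label{kol}
\Big|\int\Delta_t(\eta\xi)\beta(\xi)\,d\xi\Big|=\Big|\int\phi(\eta v)\,h_t(dv)\Big|\le\|\phi'\|_{L^1}\,\dk(\mu_t;\gamma).
\end{equation}

By (\ref{D}), (\ref{Delta}) and (\ref{omega}),
\[
\Delta_t(\xi)\ge\tfrac12K_1\xi^{2k}\Omega(t)-K_2e^{-\lambda_{2k}t}.
\]
Inequality (\ref{kol}) with $\eta=1$ now completes the proof of (i).

Next let $k=k_0$. If $\m_{2k}=\infty$, then $r^{2k}=o(\omega(r))$ by (\ref{omega}), so (\ref{D}) gives $D(r)\ge\frac12K_1\omega(r)$ for small $r$. If $\m_{2k}<\infty$, dominated convergence gives
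\[
\lim_{r\to0}\frac{D(r)}{\omega(r)}=\frac{\kappa_{2k}}{(2k)!\,\m_{2k}}\ne0 .
\]
In both cases there are $c'>0$, $\eta\in(0,1]$ and a fixed sign such that $\pm D(r)\ge c'\omega(r)$ for $|r|\le\eta$. For $0<\xi\le\eta$, all the terms in (\ref{Delta}) then have that sign, and
\[
\pm\Delta_t(\xi)\ge\tfrac12c'\xi^{2k}\,\Omega(t)\qquad(t\ge0).
\]
Statement (ii) follows from (\ref{kol}).\qed

\subsection{Proof of Theorem \ref{lin}}

By (\ref{odd}) we may assume that $\mu_0$ is symmetric. Keep $\epsilon$, $\tau$, $a_j$ and $b_j$ as in the proof of the upper bound, and put $d_j:=a_j-b_j=h_0^{[\pi_j]}$.

Apply (\ref{tele}) a second time, to $\prod_{l<j}a_l-\prod_{l<j}b_l$. With products denoting convolutions, this gives
\[
\prod_ja_j-\gamma-\sum_jd_j*\prod_{l\ne j}b_l=\sum_{i<j}d_i*d_j*q_{ij},
\]
where each $q_{ij}$ is a probability measure. Since $d_j*\prod_{l\ne j}b_l=P_{|\pi_j|}h_0$, the left-hand side has expectation $\mathcal R_t$, by (\ref{mckean}) and (\ref{linrep}). Write $\gamma_\tau=\gamma_{\tau/\sqrt2}*\gamma_{\tau/\sqrt2}$ and apply Lemma \ref{one} to both $d_i$ and $d_j$. We obtain $\|\mathcal R_t*\gamma_\tau\|\le C\,\E_tW^2$, with $C$ depending only on $k$. By Theorem \ref{main} we also have $\|h_t\|^2\le C(\E_tW)^2\le C\,\E_tW^2$.

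Put $\vartheta(t):=\E_tW^2/\Omega(t)$. Then (\ref{tr2}) and (\ref{slow}) yield
\begin{equation}\label{conv}
\|\mathcal R_t\|\le C\,\Omega(t)\int_0^te^{-\epsilon(t-u)}\vartheta(u)\,du .
\end{equation}
It is therefore enough to show that $\vartheta$ is bounded and vanishes at infinity.

The function
\[
\psi(r):=r^{2-2k}\omega(r)=\int v^{2k-2}\min\{1,r^2v^2\}\,\mu_0(dv)
\]
is nondecreasing on $(0,1]$. It tends to zero as $r\downarrow0$, because $\m_{2k-2}<\infty$. Let $\pi^*:=\max_j|\pi_j|$. Since $\sum_j\pi_j^{2k-2}\le1$, we have $W\le\psi(\pi^*)$, and so $\vartheta\le\psi(1)$. For $\eta\in(0,1)$, Markov's inequality gives
\begin{align*}
\E_tW^2&\le\psi(\eta)\,\Omega(t)+\psi(1)^2\,\mathsf P_t\{\pi^*>\eta\}\\
&\le\psi(\eta)\,\Omega(t)+\psi(1)^2\,\eta^{-2k-2}e^{-\lambda_{2k+2}t}.
\end{align*}
The last term is $o(\Omega(t))$, by (\ref{range}) and $\lambda_{2k+2}>\lambda_{2k}$. Thus $\limsup_t\vartheta(t)\le\psi(\eta)$ for every $\eta$, so that $\vartheta(t)\to0$. This proves $\|\mathcal R_t\|=o(\Omega(t))$. Taking $k=k_0$ and using Theorem \ref{main}(ii) gives $\|\mathcal R_t\|=o(\|h_t\|)$.

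If $\m_{2k}<\infty$, then $e^{\lambda_{2k}t}\|\mathcal R_t\|\to0$ by (\ref{range}). By (\ref{linrep}),
\[
e^{\lambda_{2k}t}\ell_t=\int r^{-2k}P_rh_0\ M_t^{(2k)}(dr).
\]
Since $M_t^{(2k)}$ concentrates at the origin, Lemma \ref{one} yields (\ref{profile}).\qed

\subsection{Proofs of Theorem \ref{rates} and Corollary \ref{barrier}}

Let $d(t)$ stand for either $\dtv(\mu_t;\gamma)$ or $\dk(\mu_t;\gamma)$.

If $k_0<k$, then $k$ is not admissible. Theorem \ref{main}(ii) and (\ref{range}) give $d(t)\ge ce^{-\lambda_{2k_0}t}$ with $2k_0<s$. So both sides of each equivalence are false.

If $k_0>k$, then $\m_{2k}=(2k-1)!!$, and the conditions on $\mu_0$ hold in their $o$ form. Also $d(t)=o(e^{-\lambda_{2k}t})$, by (\ref{profile}) with $\kappa_{2k}=0$. So both sides are true.

It remains to treat $k_0=k$, in which case $d(t)\asymp\Omega(t)$. If $s=2k$, then (\ref{omega}) gives
\[
e^{\lambda_{2k}t}\Omega(t)=\int r^{-2k}\omega(r)\,M_t^{(2k)}(dr)\longrightarrow\m_{2k}\in(0,\infty].
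\]
So the $O$ bound holds exactly when $\m_{2k}<\infty$. The $o$ bound fails, as does the condition $\m_{2k}=(2k-1)!!$.

Now let $s<2k$, and let $\varrho$ be the image of $|v|^s\mu_0(dv)$ under $v\mapsto\log|v|$. This measure is finite on every half-line $(-\infty,y]$. The integral in (b) equals $\varrho((y,y+\sqrt y\,])$, and
\[
e^{\lambda_st}\Omega(t)=\int p_t\,d\varrho .
\]

For the necessity of (b), take $t=y/a$. By Lemma \ref{llt}, $p_t\ge c/\sqrt y$ on $(y,y+\sqrt y\,]$ for all large $y$. Hence
\[
\varrho((y,y+\sqrt y\,])\le c^{-1}\sqrt y\,e^{\lambda_st}\Omega(t),
\]
which gives both the $O$ and the $o$ form of (b).

For the sufficiency, suppose that $\varrho((y,y+\sqrt y\,])\le K\sqrt y$ for $y\ge y_0\ge1$, and put $B:=\varrho((-\infty,y_0])$. Cover the part of an interval $(y_1,y_2]$ to the right of $y_0$ by consecutive intervals of the form $(y,y+\sqrt y\,]$. This gives
\[
\varrho((y_1,y_2])\le B+K\big(y_2-y_1+\sqrt{|y_2|}\big).
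\]
For $t\ge1$ and $j\in\mathbb Z$, let $I_j:=(at+j\sqrt t,\,at+(j+1)\sqrt t\,]$. The last inequality and Lemma \ref{llt} yield
\[
\varrho(I_j)\le B+CK\sqrt{t(1+|j|)},\qquad\sup_{I_j}p_t\le\frac{C}{\sqrt t\,(1+j^2)},
\]
with $C$ depending only on $s$. Summing over $j$, we get $\int p_t\,d\varrho\le C'(Bt^{-1/2}+K)$. Thus $\limsup_te^{\lambda_st}\Omega(t)\le C'K$, where $C'$ depends only on $s$. This proves the $O$ statement. The $o$ statement follows because $K$ can then be taken arbitrarily small.\qed

\medskip
Under the hypothesis of Corollary \ref{barrier}, $\mu_t$ converges to $\gamma_\sigma$. Hence $\m_2=\sigma^2$, by the criterion recalled in Section 1, and we may take $\sigma=1$. If $k_0$ were finite, Theorem \ref{main}(ii) would give $\dtv(\mu_t;\gamma)\ge ce^{-\lambda_{2k_0}t}$ with $\lambda_{2k_0}<1$, contrary to the hypothesis. So $\tilde\mu_0=\gamma$, and (\ref{odd}) gives the remaining assertion.\qed

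\subsection{Proof of Theorem \ref{maxwell}}

We rely on two published results, both valid under (\ref{kernel}).
\begin{enumerate}
\item[(A)] If $\mu_0$ is a probability measure with finite second moment, then $\|\mu_t-\mathcal M\|\to0$ [Carlen and Lu (2003); see also Remark 2 in Section 1.4 of Dolera and Regazzini (2014)].
\item[(B)] If $\mu_0$ has finite fourth moment and satisfies (\ref{tail}), then $\|\mu_t-\mathcal M\|\le Ce^{-\lambda_bt}$ [Dolera and Regazzini (2014), Theorem 1.1].
\end{enumerate}
A point mass is stationary, so we exclude that case. After translating and scaling, $\mathcal M=\gamma$, where $\gamma_\tau$ now denotes the centered Gaussian law on $\R^3$ with covariance $\tau^2I$. Put $h_t=\mu_t-\gamma$.

By the identity of Bobylev (1988), the Fourier transform of $Q_x(\zeta,\zeta')$ at $\xi$ is the average of
\[
\hat\zeta\big(\xi-(\xi\cdot n)n\big)\,\hat\zeta'\big((\xi\cdot n)n\big)
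\]
over $\{n\in S^2:n\cdot\xi=x|\xi|\}$. The two arguments have lengths $\sqrt{1-x^2}\,|\xi|$ and $x|\xi|$. Therefore
\begin{equation}\label{bob}
Q_x(\zeta*\gamma_\tau,\zeta'*\gamma_{\tau'})=Q_x(\zeta,\zeta')*\gamma_{\sqrt{(1-x^2)\tau^2+x^2\tau'^2}}\qquad(\tau,\tau'\ge0).
\end{equation}

Taking $\tau'=\tau>0$ gives the known fact that $\mu_t*\gamma_\tau$ is the solution with datum $\mu_0*\gamma_\tau$. This datum satisfies the hypotheses of (B), and its Maxwellian is $\gamma*\gamma_\tau$. Hence
\begin{equation}\label{weakM}
\|h_t*\gamma_\tau\|\le C_\tau e^{-\lambda_bt}.
\end{equation}
Taking $\zeta'=\delta_0$ and $\tau'=1$, and using $\|Q_x(\zeta,\delta_0)\|\le\|\zeta\|$, we get
\[
\|Q(\zeta-\zeta*\gamma_\tau,\gamma)\|\le\|\zeta\|\int_0^1\big\|\gamma_x-\gamma_{\sqrt{x^2+(1-x^2)\tau^2}}\big\|\,b(x)\,dx .
\]
By dominated convergence, we can fix $\tau>0$ so that the integral is at most $\frac1{16}$. By (A), we can fix $T$ so that $\|h_t\|\le\frac18$ for $t\ge T$.

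The operator $Q$ is symmetric by (\ref{kernel}), so $\partial_th_t+h_t=2Q(h_t,\gamma)+Q(h_t,h_t)$. For $t\ge T$, the right-hand side has norm at most $\frac14\|h_t\|+2\|h_t*\gamma_\tau\|$. As in Proposition \ref{transfer},
\[
\|h_t\|\le e^{-\frac34(t-T)}\|h_T\|+2\int_T^te^{-\frac34(t-u)}\|h_u*\gamma_\tau\|\,du\qquad(t\ge T).
\]
Since $\lambda_b\le\frac12$, the theorem follows from (\ref{weakM}) and from $\|h_t\|\le2$ on $[0,T]$.\qed

\section*{Appendix}

\subsection*{A.1. Proof of Lemma \ref{smooth}}

For $R>0$, the law $A_R$ has density $1/(\pi\sqrt{R^2-v^2})$ on $(-R,R)$. If $0<R<R'$, this density exceeds that of $A_{R'}$ throughout $(-R,R)$. Hence
\[
\|A_R-A_{R'}\|=2A_{R'}\{|v|>R\}=\frac4\pi\arccos\frac R{R'}\le2\sqrt{1-R^2/R'^2}.
\]
Take $R^2=x^2+y^2$ and $R'^2=x'^2+y^2$, with $|x|<|x'|$ and $y\ne0$. Then
\[
1-\frac{R^2}{R'^2}=\frac{x'^2-x^2}{x'^2+y^2}\le\frac{2|x'|\,|x-x'|}{2|x'|\,|y|}.
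\]
By (\ref{arcsine}) and symmetry, for all $x,x'$ and $y\ne0$,
\[
\|(\delta_x-\delta_{x'})\circ\delta_y\|\le2\sqrt{|x-x'|/|y|}.
\]
The left-hand side is also at most $2$, for every $y$.

Now $\zeta-\zeta*\gamma_\tau=\iint(\delta_x-\delta_{x+\tau z})\,\zeta(dx)\gamma(dz)$, and $\int|z|^{1/2}\gamma(dz)\le1$. Put $a:=\tau^{1/3}$, so that $\sqrt{\tau/a}=a$. Treating $|y|\le a$ and $|y|>a$ separately, we obtain
\[
\|(\zeta-\zeta*\gamma_\tau)\circ\mu\|\le2\|\zeta\|\big(\mu([-a,a])+a\big).
\]
Since $a\ge\tau$, we have $\gamma_\tau([-a,a])>\frac12$. The density of $\gamma*\gamma_\tau$ is less than $\frac12$. Therefore
\[
\mu([-a,a])\le2\,(\mu*\gamma_\tau)([-2a,2a])\le4a+2\|(\mu-\gamma)*\gamma_\tau\| .
\]
Combine these two estimates with $\|(\zeta*\gamma_\tau)\circ\mu\|\le\|\zeta*\gamma_\tau\|$.\qed

\subsection*{A.2. Proof of Lemma \ref{one}}

Let $g_\tau$ be the density of $\gamma_\tau$. Then $\|g_\tau^{(n)}\|_{L^1}=\tau^{-n}\int|H_n|\,d\gamma\le\tau^{-n}\sqrt{n!}$. Define the $L^1$-valued function
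\[
T_\tau(y):=\tfrac12\big[g_\tau(\cdot-y)+g_\tau(\cdot+y)\big]-\sum_{j<k}\frac{y^{2j}}{(2j)!}\,g_\tau^{(2j)} .
\]
Taylor's formula reads
\begin{equation}\label{taylor}
T_\tau(y)=\frac{y^{2k}}{2\,(2k-1)!}\int_0^1(1-u)^{2k-1}\big[g_\tau^{(2k)}(\cdot-uy)+g_\tau^{(2k)}(\cdot+uy)\big]du,
\end{equation}
so $\|T_\tau(y)\|_{L^1}\le(y/\tau)^{2k}$. Using the same formula with $k-1$ in place of $k$, and bounding the term $j=k-1$ separately, gives $\|T_\tau(y)\|_{L^1}\le2(y/\tau)^{2k-2}$. For $\tau\le1$ we conclude that
\begin{equation}\label{Tbound}
\|T_\tau(y)\|_{L^1}\le2\tau^{-2k}\min\{y^{2k-2},y^{2k}\}.
\end{equation}

The measure $h_0$ is even and annihilates $1,v^2,\dots,v^{2k-2}$. So $h_0^{[r]}*\gamma_\tau$ has density $\int T_\tau(rv)\,h_0(dv)$. By (\ref{Tbound}), its norm is at most
\[
2\tau^{-2k}\big(\omega(r)+(2k-1)!!\,r^{2k}\big).
\]
The first assertion follows, since $r^{2k}\le\frac43\omega(r)$ for $|r|\le1$.

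Let $\m_{2k}<\infty$. For $r\le\frac12$, the first assertion and $\omega(r)\le\m_{2k}r^{2k}$ bound $r^{-2k}\|P_rh_0\|$. For $r>\frac12$, use $\|P_rh_0\|\le2$. Finally, (\ref{taylor}) shows that for each $v$
\[
r^{-2k}\,T_{\sqrt{1-r^2}}(rv)\longrightarrow\frac{v^{2k}}{(2k)!}\,g_1^{(2k)}=\frac{v^{2k}}{(2k)!}\,H_{2k}\,g_1\quad\text{in }L^1\text{ as }r\downarrow0 .
\]
By (\ref{Tbound}), for $r\le\frac12$ these norms are dominated by a multiple of $v^{2k}$. Integration against $h_0$ gives the stated limit.\qed

\subsection*{A.3. Proof of Lemma \ref{llt}}

We follow the usual Fourier proof of the local limit theorem; compare Petrov (1975), Chapter VII. Let $Y_t$ have the law of $-\log r$ under $M_t^{(s)}$, and let
\[
w(z):=\min\{e^{(2k-2-s)z},e^{(2k-s)z}\}.
\]
Then $p_t(y)=\E\,w(y-Y_t)$. The Fourier transform
\[
\hat w(\xi)=\frac2{(2k-s+i\xi)(s-2k+2-i\xi)}
\]
and its first two derivatives are $O((1+\xi^2)^{-1})$.

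Define $N(B):=2\,\E[\,|\cos\theta|^s;\,-\log|\cos\theta|\in B\,]$. This is a finite, absolutely continuous measure on $(0,\infty)$ with all moments finite. Put $a:=\int y\,N(dy)$ and $a_2:=\int y^2N(dy)$. Summing the series that defines $M_t$ gives
\[
\E\,e^{i\xi(Y_t-at)}=e^{-t\Psi(\xi)},\qquad\Psi(\xi):=\int(1-e^{i\xi y}+i\xi y)\,N(dy).
\]
We have $\Psi(\xi)\sim a_2\xi^2/2$ at zero, $|\Psi'(\xi)|\le C\min\{|\xi|,1\}$ and $|\Psi''|\le a_2$. Since $N$ is absolutely continuous, $\operatorname{Re}\Psi$ is positive for $\xi\ne0$ and tends to $N(\R)$ at infinity. Hence $\operatorname{Re}\Psi(\xi)\ge c\min\{\xi^2,1\}$.

Let $F_t:=\hat w\,e^{-t\Psi}$. For $t\ge1$, these bounds give $\int|F_t|\le Ct^{-1/2}$ and
\[
\int|F_t''|\le C\int\frac{t+t^2\min\{\xi^2,1\}}{1+\xi^2}\,e^{-ct\min\{\xi^2,1\}}\,d\xi\le C't^{1/2}.
\]
By Fourier inversion, $p_t(at+y)=\frac1{2\pi}\int e^{-i\xi y}F_t(\xi)\,d\xi$. Thus $p_t(at+y)\le Ct^{-1/2}$ and, after two integrations by parts, $y^2p_t(at+y)\le C't^{1/2}$. Setting $y=z\sqrt t$ proves the first assertion.

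For the second, write
\[
\sqrt t\,p_t(at+z\sqrt t)=\frac1{2\pi}\int e^{-i\xi z}F_t(\xi/\sqrt t)\,d\xi .
\]
The region $|\xi|>\sqrt t$ contributes $O(\sqrt t\,e^{-ct})$. On its complement, $F_t(\xi/\sqrt t)$ is dominated by $Ce^{-c\xi^2}$ and converges pointwise to $\hat w(0)e^{-a_2\xi^2/2}$. So the left-hand side converges, uniformly in $z$, to $\hat w(0)\,g_{\sqrt{a_2}}(z)$.\qed

\section*{References}
\small
\begin{description}
\item Bobylev, A. V. (1988). The theory of the nonlinear spatially uniform Boltzmann equation for Maxwell molecules. \textit{Soviet Sci. Rev. Sect. C Math. Phys. Rev.} \textbf{7} 111--233.
\item Carlen, E. A., Carvalho, M. C. and Gabetta, E. (2005). On the relation between rates of relaxation and convergence of Wild sums for solutions of the Kac equation. \textit{J. Funct. Anal.} \textbf{220} 362--387.
\item Carlen, E. A., Gabetta, E. and Toscani, G. (1999). Propagation of smoothness and the rate of exponential convergence to equilibrium for a spatially homogeneous Maxwellian gas. \textit{Comm. Math. Phys.} \textbf{199} 521--546.
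\item Carlen, E. A. and Lu, X. (2003). Fast and slow convergence to equilibrium for Maxwellian molecules via Wild sums. \textit{J. Stat. Phys.} \textbf{112} 59--134.
\item Dolera, E., Gabetta, E. and Regazzini, E. (2009). Reaching the best possible rate of convergence to equilibrium for solutions of Kac's equation via central limit theorem. \textit{Ann. Appl. Probab.} \textbf{19} 186--209.
\item Dolera, E. and Regazzini, E. (2010). The role of the central limit theorem in discovering sharp rates of convergence to equilibrium for the solution of the Kac equation. \textit{Ann. Appl. Probab.} \textbf{20} 430--461.
\item Dolera, E. and Regazzini, E. (2014). Proof of a McKean conjecture on the rate of convergence of Boltzmann-equation solutions. \textit{Probab. Theory Related Fields} \textbf{160} 315--389. Numbering as in arXiv:1206.5147.
\item Gabetta, E. and Regazzini, E. (2006). Some new results for McKean's graphs with applications to Kac's equation. \textit{J. Stat. Phys.} \textbf{125} 947--974.
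\item Gabetta, E. and Regazzini, E. (2008). Central limit theorem for the solution of the Kac equation. \textit{Ann. Appl. Probab.} \textbf{18} 2320--2336.
\item Gabetta, E. and Regazzini, E. (2010). Central limit theorems for solutions of the Kac equation: Speed of approach to equilibrium in weak metrics. \textit{Probab. Theory Related Fields} \textbf{146} 451--480.
\item Gualdani, M. P., Mischler, S. and Mouhot, C. (2017). Factorization of non-symmetric operators and exponential $H$-theorem. \textit{M\'em. Soc. Math. Fr.} \textbf{153}.
\item Hall, P. (1982). \textit{Rates of Convergence in the Central Limit Theorem}. Pitman, Boston.
\item Ibragimov, I. A. (1966). On the accuracy of Gaussian approximation to the distribution functions of sums of independent random variables. \textit{Teor. Veroyatnost. i Primenen.} \textbf{11} 632--655.
\item Kac, M. (1956). Foundations of kinetic theory. In \textit{Proc. Third Berkeley Symp. Math. Statist. Probab.} \textbf{3} 171--197. Univ. California Press, Berkeley.
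\item Lindeberg, J. W. (1922). Eine neue Herleitung des Exponentialgesetzes in der Wahrscheinlichkeitsrechnung. \textit{Math. Z.} \textbf{15} 211--225.
\item Lu, X. and Mouhot, C. (2015). On measure solutions of the Boltzmann equation, Part II: Rate of convergence to equilibrium. \textit{J. Differential Equations} \textbf{258} 3742--3810.
\item McKean, H. P., Jr. (1966). Speed of approach to equilibrium for Kac's caricature of a Maxwellian gas. \textit{Arch. Ration. Mech. Anal.} \textbf{21} 343--367.
\item Mouhot, C. (2006). Rate of convergence to equilibrium for the spatially homogeneous Boltzmann equation with hard potentials. \textit{Comm. Math. Phys.} \textbf{261} 629--672.
\item Petrov, V. V. (1975). \textit{Sums of Independent Random Variables}. Springer, New York.
\item Wild, E. (1951). On Boltzmann's equation in the kinetic theory of gases. \textit{Proc. Cambridge Philos. Soc.} \textbf{47} 602--609.
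\end{description}

\end{document}
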